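\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\e}{\mathbf e}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\cR}{\mathcal R}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf All solutions of the quantum Knizhnik--Zamolodchikov\\
equation of type $A_2^{(2)}$ at $|q|=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the quantum Knizhnik--Zamolodchikov equation for the
Izergin--Korepin $R$-matrix at $|q|=1$. For any number of points, any weight,
any positive step and a twist parameter, we construct a square matrix of
solutions from integrals of double sine functions. We prove a recursion
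relation for this matrix and evaluate its determinant as an explicit product.
For generic parameters the columns form a basis of solutions. At all
remaining parameters a basis is obtained from their Laurent coefficients.
\end{abstract}

\section{Introduction}

The subject of this paper is the quantum Knizhnik--Zamolodchikov ($q$KZ)
equation of the twisted algebra $U_q(A_2^{(2)})$ when $|q|=1$. Its $R$-matrix
is that of the Izergin--Korepin model \cite{IK}. For $-1<q<0$, solutions were
obtained as traces of vertex operators by Hou, Yang and Zhang \cite{HYZ}.
For $|q|=1$, Kojima \cite{K} wrote down one solution as a multiple integral.
Here we find all meromorphic solutions.

Let $V=\C^3$ and $\lambda>0$. The equation for a $V^{\otimes n}$-valued
function $G$ reads
\begin{align}
G(\dots,z_j+\lambda,\dots)
&=R_{j,j+1}(z_j-z_{j+1}+\lambda)^{-1}\cdots R_{j,n}(z_j-z_n+\lambda)^{-1}
\nonumber\\
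&\quad\times D_j\,R_{1,j}(z_1-z_j)\cdots R_{j-1,j}(z_{j-1}-z_j)\,G(z),
\label{qkz}
\end{align}
where $D_j$ is a diagonal twist acting on the $j$-th factor. The formula of
\cite{K} concerns even $n$, weight zero, $D=1$, $q=-e^{-\pi i/\xi}$ with
$\xi>1$, and $\lambda<2\pi(\xi+1)$. It gives one solution of a system whose
rank is $3,19,141,\dots$ for $n=2,4,6,\dots$. We remove these restrictions,
construct a square matrix of solutions (Theorem \ref{T1}), compute its
determinant (Theorem \ref{T2}), and deduce completeness for all values of the
parameters (Theorem \ref{T3}).

Integral solutions at $|q|=1$ go back to Smirnov \cite{S} and to Jimbo and
Miwa \cite{JM}. Determinant formulas based on a hypergeometric pairing are due
to Tarasov and Varchenko \cite{TV}. At $|q|=1$ they were proved by Miwa and
Takeyama \cite{MT} for $sl_2$, and by Miwa, Takeyama and Tarasov \cite{MTT} for
$sl_n$ with large periods. We know of no earlier formula of this kind for a
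twisted algebra. From \cite{MT,MTT} we take the pairing of weight functions
with their mirror images, its termwise definition, and the use of an
asymptotic zone. The kernel, the shape of the one-point weight functions and
the pinching mechanism behind the recursion come from \cite{K}. Bethe vectors
and weight functions of type $A_2^{(2)}$ have been studied algebraically in
\cite{T,KS,GGW}.

Two further ingredients are needed. First, a single point can now carry two
integration variables, and we evaluate the resulting double integral in
(\ref{H2}). It produces factors $S(2x)/S(x)$ that are absent in \cite{MT,MTT}.
Second, we continue the integrals meromorphically in all parameters, so no
assumption on the size of the periods is required.

Section 2 fixes the equations. Section 3 defines the integrals and states the
results. The difference equations are proved in Section 4, the determinant
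formula in Section 5, and completeness in Section 6.

\section{Difference Equations}

Fix $\rho,\lambda>0$, and let $\gamma,\mu$ be complex parameters. We put
\begin{gather*}
Q=\rho+\lambda,\qquad \Lambda=\rho\Z_{\ge0}+\lambda\Z_{\ge0},\qquad
L=\rho\Z+\lambda\Z,\qquad \e(x)=e^{2\pi ix/\rho\lambda},\\
[x]=2\sin\frac{\pi x}{\rho},\quad \{x\}=2\cos\frac{\pi x}{\rho},\quad
E(x)=e^{\pi ix/\rho},\quad \tau=E(\gamma),\quad t=\tau^2=-q^{-1}.
\end{gather*}
Thus $|q|=1$ when $\gamma$ is real. A prime on a function or constant means
that $\rho$ and $\lambda$ are interchanged. We call this the mirror object.
We often use
\begin{equation}
[x+y]=E(\pm y)[x]+E(\mp x)[y],\qquad [x][y]=\{x-y\}-\{x+y\}.
\label{trig}
\end{equation}

Let $v_0,v_1,v_2$ be a basis of $V$ and write
$R(z)v_{j_1}\otimes v_{j_2}=\sum v_{k_1}\otimes v_{k_2}R^{j_1j_2}_{k_1k_2}$.
Set
\[
b=-\frac{[z]}{[z+2\gamma]},\qquad
c_\pm=\frac{E(\pm z)[2\gamma]}{[z+2\gamma]},\qquad
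d_\pm=\frac{E(\pm(z+2\gamma))[2\gamma][z]}{[z+2\gamma][z+3\gamma]}.
\]
The nineteen nonzero entries are
\begin{gather*}
R^{00}_{00}=R^{22}_{22}=1,\qquad
R^{01}_{01}=R^{10}_{10}=R^{12}_{12}=R^{21}_{21}=b,\\
R^{01}_{10}=R^{12}_{21}=c_+,\qquad R^{10}_{01}=R^{21}_{12}=c_-,\\
R^{11}_{20}=-R^{02}_{11}=d_+,\qquad R^{20}_{11}=-R^{11}_{02}=d_-,\\
R^{02}_{20}=c_++\tau^{-1}d_+,\qquad R^{20}_{02}=c_-+\tau d_-,\\
R^{02}_{02}=R^{20}_{20}=\frac{[z][z+\gamma]}{[z+2\gamma][z+3\gamma]},\qquad
R^{11}_{11}=b+\frac{[2\gamma][3\gamma]}{[z+2\gamma][z+3\gamma]}.
\end{gather*}
This is the Izergin--Korepin solution of the Yang--Baxter equation, and
$R_{12}(z)R_{21}(-z)=1$. For $\rho=2\pi\xi$, $\gamma=\pi$, $z=i\beta$ it is
the matrix $\overline R(\beta)$ of \cite{K}, our basis being
$v_{-1},v_0,iv_1$ there.\footnote{In the arXiv text of \cite{K} the second term
of the central entry has the opposite sign. The sign used here is the one for
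which $R(0)$ is the flip.} The scalar normalization of $R$ in \cite{K} only
multiplies the solutions by the scalar function given there.

For $0\le l\le 2n$ let $V^{\otimes n}_l$ be spanned by the vectors
$v_J=v_{J_1}\otimes\dots\otimes v_{J_n}$ with $\sum J_j=l$. Its dimension
$N(n,l)$ is the coefficient of $x^l$ in $(1+x+x^2)^n$. We study (\ref{qkz}) on
this space, with
\begin{equation}
D=(-1)^l\,{\rm diag}(1,\kappa,\kappa^2),\qquad \kappa=(-1)^{n+l-1}E(2\mu).
\label{twist}
\end{equation}
The scalar factor in $D$ can be changed at will by multiplying $G$ by an
exponential of $\sum z_j$. The case of \cite{K} is $l=n$ even, $\mu=\rho/2$.
Equation (\ref{qkz}) is a consequence of the following two conditions.

\medskip\noindent{\bf $R$-matrix Symmetry}
\begin{equation}
G(\dots,z_{j+1},z_j,\dots)_{\dots k_2k_1\dots}
=\sum_{j_1,j_2}R(z_j-z_{j+1})^{j_1j_2}_{k_1k_2}\,G(z)_{\dots j_1j_2\dots}.
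\label{Rsym}
\end{equation}
{\bf Cyclicity Condition}
\begin{equation}
G(z_1,\dots,z_{n-1},z_n+\lambda)_{J}
=(-1)^l\kappa^{J_n}G(z_n,z_1,\dots,z_{n-1})_{J_nJ_1\dots J_{n-1}}.
\label{Cyc}
\end{equation}

\section{Integral Representation}

\subsection{Auxiliary functions}

$\bullet$ {\it The double sine.}
Let $S(x)=S_2(x|\rho,\lambda)$ be as in \cite{JM}. Its zeros lie in $-\Lambda$
and its poles in $Q+\Lambda$. It satisfies
\[
S(x+\lambda)=\frac{S(x)}{[x]},\quad S(x+\rho)=\frac{S(x)}{[x]'},\quad
S(x)S(Q-x)=1,\quad S(x)=\frac{2\pi x}{\sqrt{\rho\lambda}}+O(x^2).
\]
In particular $[x][x]'=-S(x)S(-x)$. Put
$B(x)=(x-Q/2)^2-(\rho^2+\lambda^2)/12$. For $0<\re x<Q$ one has \cite{N}
\[
\log S(x)=\pm\frac{\pi iB(x)}{2\rho\lambda}
+\int_{\mathbb R\pm i0}\frac{e^{xs}}{(e^{\rho s}-1)(e^{\lambda s}-1)}\frac{ds}{s}.
\]
Moving the contour and using the difference equations, we get in every
vertical strip the asymptotic expansion
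\begin{equation}
S(x)\sim\e(\pm B(x)/4)\Bigl(1+\sum_{\theta\in\Lambda\setminus0}
a^\pm_\theta(x)\,\e(\pm\theta x)\Bigr),\qquad \im x\to\pm\infty,
\label{Sasy}
\end{equation}
with polynomials $a_\theta^\pm$.

All our integrals run upwards along vertical lines, with the measure
$\mathrm Du=\prod_a du_a/(i\sqrt{\rho\lambda})$. When a contour is moved to
the right across the pole $u=c$ of $f(u)/S(c-u)$, the pole contributes exactly
$f(c)$. We use the known Fourier transform \cite{FKV}
\begin{equation}
\int_{i\mathbb R}\frac{\e(yu)\,\mathrm Du}{S(g+u)S(g-u)}
=\frac{S(Q/2+g+y)}{S(2g)\,S(Q/2-g+y)},
\label{fourier}
\end{equation}
valid for $g>0$ and $|\re y|<Q/2-g$. Finally we set
\begin{equation}
p_g(x)=\frac{S(-g-x)}{S(g-x)}=-\frac{[g+x][g+x]'}{S(g+x)S(g-x)}.
\label{pg}
\end{equation}
Then
\begin{equation}
\frac{p_g(x-\lambda)}{p_g(x)}=\frac{[x-g]}{[x+g]},\qquad
p_g(x)\sim\e\bigl(-g(x+Q/2)\bigr)\quad(\im x\to+\infty).
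\label{pg2}
\end{equation}

\noindent$\bullet$ {\it The kernel.}
Call $z_1,\dots,z_n,u_1,\dots,u_l$ letters. A pair $z_j,u_a$ has one coupling
$g=\gamma$. A pair $u_a,u_b$ has two couplings, $g=\gamma$ and $g=-2\gamma$.
A pair $z_i,z_j$ has none. For a total order $o$ on the letters put
\[
\Phi=\prod_{\sa\ne\sbb}\prod_g\frac1{S(g+\sa-\sbb)},\qquad
f_o=\prod_{\sa<_o\sbb}\prod_g\,[g+\sa-\sbb].
\]
Here $g$ runs over the couplings of the letters $\sa,\sbb$, and the product in
$\Phi$ is over ordered pairs.

\medskip\noindent$\bullet$ {\it Weight functions.}
Take a monomial in noncommuting symbols $X,Z_1,Z_2,\dots$ in which no $Z_j$ is
repeated. Replace $Z_j$ by $z_j$, and the $X$'s by $u_1,u_2,\dots$ from left
to right. This gives an order $o$. We attach to the monomial the function
$\Skew f_o$, where $\Skew$ is the signed sum over all permutations of the
$u_a$. By linearity this defines $\br P$ for each polynomial $P$ whose
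monomials consist of the same symbols. The factors linking the letters of $P$
to other letters are symmetric in the $u$'s of $P$ and do not depend on the
order inside $P$. Hence
\begin{equation}
\br P=0\ \Longrightarrow\ \br{P_1PP_2}=0.
\label{ideal}
\end{equation}
Let $h(P)$ be the number of $Z$'s minus the number of $X$'s, and put
\[
FP=\tau^{h(P)}PX-(-\tau)^{-h(P)}XP,\qquad A_k(j)=F^kZ_j .
\]
Omitting the index $j$, we have
\[
A_0=Z,\qquad A_1=\tau ZX+\tau^{-1}XZ,\qquad A_2=A_1X-XA_1.
\]
The weight functions are
\[
w_J=\br{A_{J_1}(1)A_{J_2}(2)\cdots A_{J_n}(n)},\qquad J\in\{0,1,2\}^n .
\]

We make them explicit. Put $u=u_1-u_2$ and
$\zeta(u)=[u+\gamma][u-2\gamma]=\{3\gamma\}-\{2u-\gamma\}$. From
$\Skew\{ku+\theta\}=-[ku][\theta]$ we obtain
\begin{equation}
\begin{aligned}
\Skew\zeta(u)&=-[\gamma][u]\{u\},\\
\Skew\bigl(\{u+\theta\}\zeta(u)\bigr)
&=[u]\bigl(\{u\}^2[\theta-\gamma]-\{\gamma\}\{2\gamma\}[\theta]\bigr).
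\end{aligned}
\label{skew}
\end{equation}
By (\ref{trig}), $\br{A_1}=[2\gamma]E(z-u_1)$. Before skew-symmetrization,
$A_2$ therefore gives
\begin{equation}
-i[2\gamma]\,\zeta(u)\bigl(\{\gamma\}E(2z-u_1-u_2)-\{u+\gamma\}\bigr).
\label{A2raw}
\end{equation}
With $x_a=E(2z-2u_a)$, formula (\ref{skew}) yields
\begin{equation}
\br{A_2}=i[2\gamma]^2[u_1-u_2]\,(x_1+x_2-t-t^{-1}).
\label{A2}
\end{equation}
For general $J$, divide the letters into blocks, the $j$-th block consisting
of $z_j$ and the next $J_j$ of the variables $u_a$. Let $\chi_J$ be the
product of all $[g+\sa-\sbb]$ with $\sa$ in an earlier block than $\sbb$. Then
\begin{equation}
w_J=\frac{\Skew\widehat w_J}{\prod_jJ_j!},\qquad
\widehat w_J=\chi_J\prod_j\br{A_{J_j}(j)},
\label{what}
\end{equation}
where the $j$-th factor is evaluated on the $j$-th block.

\subsection{Main results}

Consider the pairing
\begin{equation}
I(w,W)=\int\e\Bigl(\mu\sum_au_a\Bigr)\,\Phi\,w\,W\,\mathrm Du .
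\label{pair}
\end{equation}
Its precise meaning is given in Section \ref{conv}. Our solution is the square
matrix $\Psi=\Psi^{(n,l)}$ of size $N(n,l)$ with entries
\begin{equation}
\Psi_{J,K}=\frac1{l!}\,I(w_J,w'_K),\qquad \sum J_j=\sum K_j=l.
\label{Psi}
\end{equation}
We put $\Psi^{(0,0)}=1$.

\begin{thm}\label{T1}
The matrix $\Psi$ is meromorphic in $(z,\gamma,\mu)\in\C^{n+2}$. Each column
solves (\ref{qkz}) with the twist (\ref{twist}), and each row solves the
mirror equation. For $n\ge2$ we have the recursion relation
\begin{multline}
\lim_{z_{n-1}\to z_n+3\gamma}S(z_n-z_{n-1}+3\gamma)\,\Psi^{(n,l)}_{J,K}\\
=\sigma_{J_{n-1}J_n}\sigma'_{K_{n-1}K_n}
\frac{S(-2\gamma)^3S(\gamma)S(-3\gamma)}{S(-\gamma)^2}\,
\e\bigl(\mu(2z_n+3\gamma)\bigr)\\
\times\prod_{j=1}^{n-2}p_\gamma(z_j-z_n-\gamma)\,p_\gamma(z_j-z_n-2\gamma)\cdot
\Psi^{(n-2,l-2)}_{J_1\dots J_{n-2},\,K_1\dots K_{n-2}} .
\label{rec}
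\end{multline}
Here $(\sigma_{02},\sigma_{11},\sigma_{20})=(-\tau^{-1},1,\tau)$, and
$\sigma_{jk}=0$ for $j+k\ne2$.
\end{thm}

Let $U_r(x)=S(x)$ for odd $r$ and $U_r(x)=S(2x)/S(x)$ for even $r$.

\begin{thm}\label{T2}
For all $\rho,\lambda>0$, $n\ge1$ and $0\le l\le2n$,
\begin{align}
\det\Psi&=\bigl(-S(-2\gamma)\bigr)^{lN(n,l)}
\left(\frac{S(\gamma)}{S(-\gamma)}\right)^{nN(n-1,l-2)}
\e\Bigl(\frac{lN(n,l)}n\,\mu\sum_jz_j\Bigr)\nonumber\\
&\quad\times\prod_{r=1}^{l}
\left(\frac{U_r(\mu+(n-l+r)\gamma)}{U_r(\mu-(n-l+r)\gamma)}\right)^{N(n,l-r)}
\nonumber\\
&\quad\times\prod_{i<j}p_{2\gamma}(z_i-z_j)^{N(n-1,l-1)}\,
p_{3\gamma}(z_i-z_j)^{N(n-2,l-2)} .
\label{det}
\end{align}
\end{thm}

Let $\mathbb K$ be the field of meromorphic functions on $\C^n$ that are
$\lambda$-periodic in each $z_j$.

\begin{thm}\label{T3}
Consider meromorphic solutions with values in $V^{\otimes n}_l$.
\begin{enumerate}
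\item[(i)] Suppose that $2\gamma\notin L$, that $k\gamma\notin Q+\Lambda$ for
all integers $|k|\le2l$, and that $2k(\mu\pm(n-l+k)\gamma)\notin L$ for
$k=1,\dots,l$. Then the columns of $\Psi$ form a $\mathbb K$-basis of the
solutions of (\ref{qkz}).
\item[(ii)] For arbitrary $\gamma$ and $\mu$, the solutions of (\ref{qkz})
form a $\mathbb K$-space of dimension $N(n,l)$. Each solution is a finite
$\mathbb K$-linear combination of the Laurent coefficients at $\varepsilon=0$
of the columns of $\Psi(z;\gamma+\varepsilon,\mu+\varepsilon/2)$.
\item[(iii)] This space always has a basis consisting of solutions of
(\ref{Rsym}) and (\ref{Cyc}).
\end{enumerate}
\end{thm}

For the equation of \cite{K}, part (i) applies whenever
$\gamma\notin\mathbb Q\rho+\mathbb Q\lambda$. Part (ii) covers the other cases,
including roots of unity and the step $\lambda=3\gamma$ used there for
correlation functions.

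\subsection{Convergence and continuation}\label{conv}

Take a directed multigraph on the vertices $0,1,\dots,l$. Assume that its
edges come in opposite pairs and that every vertex $a\ge1$ is joined to $0$.
For an edge $e:a\to b$ put $u_e=u_a-u_b$, where $u_0=0$. Define
\[
M(g,\nu)=\int_{(i\mathbb R)^l}\e\Bigl(\sum_a\nu_au_a\Bigr)
\prod_e\frac1{S(g_e+u_e)}\,\mathrm Du .
\]
By (\ref{Sasy}), a pair of opposite edges $e,\bar e$ contributes a factor of
size $\exp(-\pi(Q-\re g_e-\re g_{\bar e})|u_e|/\rho\lambda)$. So the integral
converges when all $\re g_e>0$ and $|\re\nu_a|$ are small. A cycle means a
simple directed cycle $C$, and $g_C=\sum_{e\in C}g_e$.

\begin{lem}\label{MB}
The function $M$ extends meromorphically to all $(g,\nu)$. Its poles lie on a
locally finite family of hyperplanes of the two types
\[
{\rm(P1)}\quad g_C\in-\Lambda,\qquad\qquad
{\rm(P2)}\quad 2\sum_{a\in T}\nu_a\pm\sum_{e\in\partial T}g_e\in L.
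\]
Here $\emptyset\ne T\subset\{1,\dots,l\}$, and $\partial T$ is the set of edges
with exactly one end in $T$. The extension obeys the following rules.
\begin{enumerate}
\item[(a)] The substitution $u\to u+c$, $c\in\C^l$, in the integrand does not
change $M$. The function $M$ equals the integral over any vertical lines on
which all $\re(g_e+u_e)>0$, provided the integrand decays exponentially.
\item[(b)] A factor $1/S(g_e+\lambda+u_e)$ may be replaced by
$[g_e+u_e]/S(g_e+u_e)$, the sine being expanded into exponentials. The mirror
rule also holds.
\item[(c)] Two opposite edges with $g_e+g_{\bar e}=Q$ may be deleted, if every
vertex remains joined to $0$.
\item[(d)] Let $C$ be a cycle $0\to a\to b\to0$ with parameters $g_1,g_2,g_3$.
On $g_C=0$, the function $S(g_C)M$ equals the integral in the other $l-2$
variables obtained by omitting the edges of $C$ and setting $u_a=g_1$,
$u_b=g_1+g_2$.
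\end{enumerate}
\end{lem}

\begin{proof}
{\it Step 1: all $\re g_e>0$.} Divide the domain into chambers according to
the order of $0,\im u_1,\dots,\im u_l$. In a chamber use the gaps
$y_1,\dots,y_l\ge0$ as coordinates. The factor of a pair of opposite edges is
a function of a sum $y$ of consecutive gaps. By (\ref{Sasy}) it is a finite sum
of terms
\[
(\text{polynomial in }y)\cdot
e^{-\pi(Q-g_e-g_{\bar e}+2\theta)y/\rho\lambda},\qquad\theta\in\Lambda,
\]
plus a remainder $O(e^{-ry})$, where $r$ is as large as we please. All of this
is holomorphic and locally uniform in $g$. Multiply these expansions. In each
resulting term, the integrals over gaps that occur in a remainder converge,
for $(g,\nu)$ in any given compact set, once $r$ is large. The other gaps occur
only through polynomials and exponentials. They are integrated explicitly and
give poles of type (P2). Rules (a)--(c) hold for convergent integrals, hence in
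this domain.

{\it Step 2: all $\re g_C>0$.} For small $\delta>0$ the edge weights
$\re g_e-\delta$ have no negative cycle. Let $c_a$ be the least weight of a
path from $0$ to $a$. Then $\re g_e+c_a-c_b\ge\delta$ for each $e:a\to b$.
So rule (a) extends $M$ to this domain.

{\it Step 3: arbitrary $g$.} Let $\eta_1,\dots,\eta_k$ be the arguments
$g_e+u_e$ along a cycle $C$. Their sum is $g_C$, so (\ref{trig}) gives
\[
[g_C]=\sum_{i=1}^kE(\eta_1+\dots+\eta_{i-1}-\eta_{i+1}-\dots-\eta_k)\,[\eta_i].
\]
By (b), $[g_C]M$ is a combination of integrals in which one parameter on $C$
is raised by $\lambda$ and $\nu$ is shifted by an element of
$\frac\lambda2\Z^l$. Given a point $g^*$, apply this repeatedly to cycles whose
current sum at $g^*$ has nonpositive real part. Each application lowers the
number of pairs $(C,m)$ with $m\in\Z_{\ge0}$ and $\re g_C+m\lambda\le0$. After
finitely many steps all integrals fall under Step 2.

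The formula obtained is meromorphic on a set $\{\re g_e>\re g_e^*-\delta\}$.
Such sets and their intersections are convex and meet the domain of Step 1, so
the formulas patch together. The new denominators are $[g_C+m\lambda]$ with
$\re g^*_C+m\lambda\le0$. They vanish at $g^*$ only if $g_C^*\in-\Lambda$.
This proves the statement on poles, and (a)--(c) persist by continuation.

For (d), start from a convergent integral in which $g_1,g_2,g_3$ are much
smaller than the other parameters. Move $u_a$ a little to the right across the
pole $u_a=g_1$. In the residue term move $u_b$ across $u_b=g_1+g_2$. The double
residue is $1/S(g_C)$ times the stated integral. In the other terms no contour
is pinched, so they are holomorphic near $g_1=g_2=g_3=0$. The identity extends
along $g_C=0$ by continuation.
\end{proof}

\noindent$\bullet$ {\it Definition of the pairing.}
The kernel $\Phi$ is a graph integrand in which the vertex $0$ stands for all
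the $z_j$. The edges between $u_a$ and $z_j$ have parameters $\gamma\mp z_j$.
Call the edge of $S(g+\sa-\sbb)$ {\it ascending} for $o$ if $\sa<_o\sbb$.
Then $\Phi f_o$ is obtained from $\Phi$ by raising the ascending edges by
$\lambda$. Likewise $\Phi f'_{\tilde o}$ is obtained by raising those of
$\tilde o$ by $\rho$, and $\pm\Phi f_of'_{\tilde o}$ by doing both.

For each of these three integrands and each cycle, one of two things happens.
Either $g_C$ contains a difference $z_i-z_j$ with $i\ne j$, or $C$ is a closed
path of letters. In the second case $C$ has an ascending edge, so
$g_C=k\gamma+\theta$ with $k\in\Z$ and $\theta>0$. Thus no polar hyperplane
contains our parameter space, and the three integrals are meromorphic in
$(z,\gamma,\mu)$. Below, {\it generic} means outside a countable union of
hyperplanes. Identities are proved for generic parameters.

Let $\omega$ and $\tilde\omega$ be Laurent polynomials in the $E(u_a)$ and in
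the $E'(u_a)$ respectively. Define $I(\omega f_o,\tilde\omega f'_{\tilde o})$
by applying Lemma \ref{MB} to the graph of $\Phi f_of'_{\tilde o}$, expanding
$\omega\tilde\omega$ into exponentials. Extend the definition to sums. By rule
(b) we may use the graph of $\Phi f'_{\tilde o}$ instead and expand
$\omega f_o$ into exponentials. So $I$ depends only on the function in its
first argument, not on the way it is written as a sum. The same holds for the
second argument. This defines (\ref{pair}) and shows that $\Psi$ is meromorphic.

\medskip\noindent$\bullet$ {\it A region of absolute convergence.}
Let
\begin{equation}
\gamma>0\ \text{be small},\qquad |\re\mu-\lambda/4|\le\lambda/8,\qquad
\re z_j=3(l+1)j\gamma .
\label{region}
\end{equation}
By (\ref{what}), $\Psi_{J,K}=I(\widehat w_J,w'_K)/\prod J_j!$. The function
$w'_K$ is a combination of functions $f'_o$ with $z_1<_o\dots<_oz_n$. For such
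an $o$, choose $\re u_a=O(\gamma)$ so that the real parts of the letters
increase along $o$ in steps of at least $3\gamma$. Then all arguments in the
graph of $\Phi f'_o$ have positive real part.

For $u_a$ in the $j$-th block put $\alpha_a=\im(u_a-z_j)$, and write
$\alpha^-=\max(0,-\alpha)$. Let $\sum^*$ be the sum over unordered pairs of
letters and over their couplings. When the real parts are bounded, every
monomial of $\widehat w_J$ is
\begin{equation}
O\Bigl(\exp\frac\pi\rho\Bigl({\sum}^*|\im(\sa-\sbb)|-\sum_a\alpha_a^-\Bigr)\Bigr).
\label{wbound}
\end{equation}
Indeed, for $\br{A_1}$ this amounts to $\alpha\le|\alpha|-\alpha^-$, and for
(\ref{A2}) it amounts to
\[
|\alpha_1-\alpha_2|+2\max(\alpha_1,\alpha_2,0)
\le2|\alpha_1-\alpha_2|+\sum_{a=1,2}(|\alpha_a|-\alpha_a^-).
\]
Together with (\ref{Sasy}), this bounds the integrand of
$I(\widehat w_J,f'_o)$, monomial by monomial, by a constant times
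\[
\exp\Bigl(\frac{2\pi}{\rho\lambda}\Bigl({\sum}^*g\,|\im(\sa-\sbb)|
-\re\mu\sum_a\im u_a\Bigr)-\frac\pi\rho\sum_a\alpha_a^-\Bigr).
\]
Let $\Theta_J(z)$ be the value of this expression at $\alpha=0$. The sum
$\sum^*g|\im(\sa-\sbb)|$ is Lipschitz in $\alpha$ with constant $O(\gamma)$.
Hence, uniformly in $\im z$, the integrand is at most
\begin{equation}
{\rm const}\cdot\Theta_J(z)\exp\Bigl(-\frac\pi{8\rho}\sum_a|\alpha_a|\Bigr).
\label{dom}
\end{equation}
In the region (\ref{region}), the entries of $\Psi$ are therefore finite sums
of absolutely convergent integrals, and they are continuous in $(\rho,\lambda)$.

\section{Proof of Difference Equations}

\subsection{$R$-matrix Symmetry}

We prove
\begin{equation}
\br{A_{k_2}(2)A_{k_1}(1)}
=\sum_{j_1,j_2}R(z)^{j_1j_2}_{k_1k_2}\br{A_{j_1}(1)A_{j_2}(2)},\qquad z=z_1-z_2.
\label{exch}
\end{equation}
By (\ref{ideal}), the same relation then holds inside any longer product. The
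first step is a form of Drinfeld's cubic Serre relations \cite{D}.

\begin{lem}\label{serre}
We have $\br{F^3Z}=0$.
\end{lem}

\begin{proof}
Since $F^3Z=\tau^{-1}A_2X+\tau XA_2$, formula (\ref{A2raw}) shows that up to a
symmetric factor we must skew-symmetrize
\[
k_{12}k_{13}k_{23}\bigl(\phi(x_1,x_2)(x_3-t^{-1})-(x_1-t)\phi(x_2,x_3)\bigr).
\]
Here $k_{ab}=(x_a-tx_b)(x_b-t^2x_a)$ and $\phi(x,y)=(t+1)xy-x-ty$. The bracket
equals
\[
t^{-1}\bigl(\ell(x_1,x_2,x_3)-x_1x_2x_3\,\ell(x_3^{-1},x_2^{-1},x_1^{-1})\bigr),
\qquad\ell=x_1-t(t-1)x_2-t^3x_3 .
\]
The substitution $x_a\to x_{4-a}^{-1}$ multiplies $k_{12}k_{13}k_{23}$ by
$(x_1x_2x_3)^{-4}$. So it suffices to show that
$Y=\Skew(\ell\,k_{12}k_{13}k_{23})$ vanishes.

At $x_3=0$, the polynomial $Y$ is the skew-symmetrization of
$x_1^2x_2^2k_{12}$ times
\[
t^4\ell(x_1,x_2,0)-t^3\ell(x_1,0,x_2)+t^2\ell(0,x_1,x_2)=0 .
\]
As $Y$ is skew and homogeneous of degree $7$, it is a constant multiple of
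$x_1x_2x_3(x_1+x_2+x_3)\prod_{a<b}(x_a-x_b)$. The product $k_{12}k_{13}k_{23}$
vanishes at every permutation of $(1,t,t^2)$, so the constant is zero.
\end{proof}

Directly from the definition,
\[
F(P_1P_2)=\tau^{h(P_1)}P_1\,(FP_2)+(-\tau)^{-h(P_2)}(FP_1)\,P_2 .
\]
Accordingly, consider the space with basis $(jk)$, $0\le j,k\le2$, and put
\[
F(jk)=\tau^{1-j}(j,k+1)+(-\tau)^{k-1}(j+1,k),\qquad
\cR(k_2k_1)=\sum R(z)^{j_1j_2}_{k_1k_2}(j_1j_2),
\]
where symbols containing $3$ are zero. On level $j+k=2$ the kernel of $F$ is
spanned by
\[
s=\tau^{-1}(02)+(11)-\tau(20).
\]
The first formula in (\ref{trig}) gives
\begin{equation}
c_\pm-t^{\mp1}b=1,\qquad R^{02}_{02}=-t^{\pm1}b-\tau^{\pm1}d_\pm,\qquad
R^{11}_{11}=b+c_\pm-\tau^{\pm1}d_\pm .
\label{Rid}
\end{equation}
By the second of these,
\[
\cR(02)=c_+(02)-tb\,(20)+d_+s,\qquad \cR(20)=c_-(20)-t^{-1}b\,(02)-d_-s .
\]
It follows that $\cR F=F\cR$. On $(00),(12),(21)$ this is the first identity
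in (\ref{Rid}). On $(02),(20)$ it follows from $Fs=0$. On $(01),(10)$ it follows
from the second and third identities. In particular $\cR s$ is a multiple of
$s$. Reading off the coefficient of $(11)$, we find
\begin{equation}
\cR s=(\tau^{-1}d_++\tau d_-+R^{11}_{11})\,s
=\frac{[2\gamma][3\gamma]-[z][z-\gamma]}{[z+2\gamma][z+3\gamma]}\,s
=\frac{[3\gamma-z]}{[3\gamma+z]}\,s .
\label{Rs}
\end{equation}

Let $\iota_{12}(jk)=\br{A_j(1)A_k(2)}$ and $\iota_{21}(jk)=\br{A_j(2)A_k(1)}$.
Then (\ref{exch}) says $\iota_{21}=\iota_{12}\cR$. By (\ref{ideal}) and Lemma
\ref{serre}, if this holds on a vector of fixed level, it holds on its image
under $F$. For generic $\tau$ the vectors $(00),(01),s$ generate the whole
space under $F$. The case $(00)$ is trivial. The case $(01)$ is
\[
[z+2\gamma][z_2-u_1+\gamma]=[2\gamma][z_1-u_1+\gamma]-[z][u_1-z_2+\gamma].
\]
Both sides are combinations of $E(\pm u_1)$, and they agree at
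$u_1=z_2\pm\gamma$.

It remains to treat $s$. Put $u=u_1-u_2$ and $y=z_1+z_2-u_1-u_2$. By
(\ref{trig}), (\ref{skew}) and (\ref{A2}), the images under $\iota_{12}$,
divided by $[2\gamma]^2[u]$, are
\begin{align*}
(02):&\quad i\bigl(E(y-z)\{u\}-\{2\gamma\}\bigr)\bigl(\{u\}-\{y+z+2\gamma\}\bigr),\\
(20):&\quad i\bigl(E(y+z)\{u\}-\{2\gamma\}\bigr)\bigl(\{u\}-\{y-z-2\gamma\}\bigr),\\
(11):&\quad E(y)\bigl(\{\gamma\}\{2\gamma\}[z+2\gamma]-[\gamma]\{y\}\{u\}
-[z+\gamma]\{u\}^2\bigr).
\end{align*}
In the combination $s$, the coefficient of $\{u\}^2$ is zero. The coefficient
of $\{u\}$ is $-[2z+3\gamma]-[3\gamma]=-[z+3\gamma]\{z\}$. The remaining term
is $[z+3\gamma]\{2\gamma\}\{y\}$. Thus
\[
\iota_{12}s=[3\gamma+z]\cdot[2\gamma]^2[u]\bigl(\{2\gamma\}\{y\}-\{z\}\{u\}\bigr).
\]
Only the first factor changes under $z_1\leftrightarrow z_2$. By (\ref{Rs}) we
get $\iota_{21}s=\iota_{12}\cR s$, and (\ref{exch}) is proved.

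\subsection{Cyclicity Condition}

Split an order into an initial and a final segment, $o=(o_1,o_2)$, and add
$\lambda$ to every letter of $o_2$. For $\sa\in o_1$ and $\sbb\in o_2$ this
changes
\[
S(g+\lambda+\sa-\sbb)\,S(g+\sbb-\sa)\quad\text{into}\quad
S(g+\sa-\sbb)\,S(g+\lambda+\sbb-\sa).
\]
So, edge by edge,
\begin{equation}
\Phi f_{(o_1,o_2)}\quad\text{becomes}\quad\Phi f_{(o_2,o_1)} .
\label{rot}
\end{equation}
The shift of the integration variables is allowed by rule (a).

Let $W=w'_K$, and let $o_2$ consist of $z_j$ and $k$ of the $u_a$. The shift
multiplies $W$ by $(-1)^{l+kn}$ and $\e(\mu\sum u_a)$ by $E(2k\mu)$.
Renumbering the variables gives $(-1)^{k(l-k)}=(-1)^{k(l-1)}$. Hence, for a
polynomial $P$ in the remaining symbols,
\begin{equation}
I\bigl(\br{P\,A_k(j)},W\bigr)\Big|_{z_j\to z_j+\lambda}
=(-1)^l\kappa^k\,I\bigl(\br{A_k(j)\,P},W\bigr).
\label{cyc}
\end{equation}
Now let $G=\sum_JI(w_J,W)v_J$, and keep $W$ fixed. By (\ref{exch}), moving
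$A_{J_j}(j)$ to the right end of the product multiplies $G$ by
$R_{j,n}(z_j-z_n)\cdots R_{j,j+1}(z_j-z_{j+1})$. Moving it to the left end
multiplies $G$ by $R_{1,j}(z_1-z_j)\cdots R_{j-1,j}(z_{j-1}-z_j)$. Therefore
(\ref{cyc}) is equation (\ref{qkz}). The mirror equation follows by
interchanging $\rho$ and $\lambda$.

\subsection{Recursion Relation}

Consider $I(f_o,f'_{\tilde o})$ at a generic point of the hyperplane
$z_{n-1}=z_n+3\gamma$ in the space of $(z,\gamma,\mu)$. A cycle sum has the
form $k\gamma+\theta+z_i-z_j$, where $\theta\in\Lambda$ is the total amount by
which its edges are raised. It can lie in $-\Lambda$ only if $\theta=0$. So a
pole requires a path between $z_n$ and $z_{n-1}$ that descends in both orders.

There is no such path if $z_{n-1},z_n$ are ordered differently by $o$ and
$\tilde o$. By (\ref{exch}), $w_J$ is a combination of weight functions with
these two points interchanged, the coefficients being entries of
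$R(z_n-z_{n-1})$. These entries are regular at $-3\gamma$ except on level $2$.
Hence $\Psi_{J,K}$ is regular unless $J_{n-1}+J_n=2$. By the mirror argument
we may also assume $K_{n-1}+K_n=2$.

Use the skew-symmetry of $w'_K$ to cancel the factor $1/l!$ in (\ref{Psi})
against the skew-symmetrization in $w_J$. Only $u_{l-1}$ and $u_l$ can then lie
between $z_{n-1}$ and $z_n$ in $o$. A descending path with total coupling
$3\gamma$ exists only when both orders end with $z_{n-1},u_{l-1},u_l,z_n$, and
it is then unique. The coefficient of $Z_{n-1}XXZ_n$ in $A_j(n-1)A_{2-j}(n)$
is $\sigma_{j,2-j}$. Rule (d) sets
\[
(z_{n-1},u_{l-1},u_l)=(z_n+3\gamma,\ z_n+2\gamma,\ z_n+\gamma).
\]

By (\ref{pg}), a pair $\sa<\sbb$ ordered alike in both orders contributes
$-p_g(\sa-\sbb)$ for each coupling $g$. The last four letters, with the three
singular edges omitted, give
\[
S(-2\gamma)^3\,p_{-2\gamma}(\gamma)\,p_\gamma(2\gamma)^2
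=\frac{S(-2\gamma)^3S(\gamma)S(-3\gamma)}{S(-\gamma)^2}.
\]
Their interaction with $z_j$ is
$p_\gamma(z_j-z_n-\gamma)p_\gamma(z_j-z_n-2\gamma)$. For a remaining variable
$u_a$, put $x=u_a-z_n$ and $S_k=S(k\gamma-x)$. Its interaction with the four
letters is
\[
\prod_{k=0}^3p_\gamma(x-k\gamma)\prod_{k=1}^2p_{-2\gamma}(x-k\gamma)
=\frac{S_{-1}S_0}{S_3S_4}\cdot\frac{S_3S_4}{S_{-1}S_0}=1 .
\]
Every edge from $u_a$ to the four letters is raised by $Q$, so the reduced
integral is regular at our generic point. By rule (c) these cancelling edges
can be deleted. What remains sums to $\Psi^{(n-2,l-2)}$. This proves
(\ref{rec}) and completes the proof of Theorem \ref{T1}.

\section{Proof of the Determinant Formula}

Both sides of (\ref{det}) are meromorphic in $(z,\gamma,\mu)$, and both are
continuous in $(\rho,\lambda)$ in the region (\ref{region}). We may therefore
assume that $\rho/\lambda$ is irrational and that $\gamma>0$ is small and
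generic. A meromorphic function with periods $\rho$ and $\lambda$ is then
constant.

\subsection{The case $n=1$}

Put $z_1=0$ and $H_l(\mu)=\Psi^{(1,l)}$. Clearly $H_0=1$. Since
$\br{A_1}\br{A_1}'=[2\gamma][2\gamma]'\e(-Qu_1/2)$, formula (\ref{fourier})
gives
\begin{equation}
H_1(\mu)=-S(-2\gamma)\,\frac{S(\mu+\gamma)}{S(\mu-\gamma)} .
\label{H1}
\end{equation}
We claim that the double integral is
\begin{equation}
H_2(\mu)=S(-2\gamma)^2\,\frac{S(\gamma)}{S(-\gamma)}\,
\frac{S(2\mu+2\gamma)\,S(\mu-\gamma)}{S(2\mu-2\gamma)\,S(\mu+\gamma)} .
\label{H2}
\end{equation}
We first find a difference equation in $\mu$, in the manner of Aomoto's
treatment of the Selberg integral \cite{A}. Put
\[
c=t+t^{-1},\qquad\omega_1=x_1+x_2-c,\qquad\omega_2=c\,x_1x_2-x_1-x_2,
\]
and write $(\omega)_\mu=I([u_1-u_2]\,\omega,\br{A_2}')$. This is defined for
every $\omega$ used below. Note that $(\omega)_{\mu+\lambda}=(\omega/x_1x_2)_\mu$
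and that $H_2(\mu)$ is a constant multiple of $(\omega_1)_\mu$.

\medskip\noindent$\bullet$ {\it Shifting one variable.}
Here $\kappa=E(2\mu)$. By (\ref{rot}), under the pairing with $\br{A_2}'$ we
have $\br{ZXX}\equiv\kappa\br{XZX}\equiv\kappa^2\br{XXZ}$. Therefore
\begin{equation}
\br{A_2}\equiv(\kappa-1)(\tau\kappa+\tau^{-1})\br{XXZ}.
\label{oneword}
\end{equation}
Replace $\tau$ by $\tau^{-1}$ in the coefficients of $A_2$. For real arguments
this conjugates (\ref{A2}), so the resulting function is
$i[2\gamma]^2[u_1-u_2]\,\omega_2/x_1x_2$. Comparing the two versions of
(\ref{oneword}) gives
\begin{equation}
(\omega_2)_{\mu+\lambda}=\frac{\{\mu-\gamma\}}{\{\mu+\gamma\}}\,(\omega_1)_\mu .
\label{rel1}
\end{equation}

\noindent$\bullet$ {\it Shifting both variables.}
The functions $\zeta(u_1-u_2)$ and $\zeta(u_2-u_1)$ are coprime Laurent
polynomials in $E(u_1-u_2)$. So $[u_1-u_2]$ is a combination of them with
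coefficients depending only on $u_1-u_2$. We may thus apply (\ref{rot}), with
$o_1=(z_1)$, to $[u_1-u_2]E(-u_1-u_2)[\gamma-u_1][\gamma-u_2]$. We have
\begin{align*}
-c\,E(-u_1-u_2)[\gamma-u_1][\gamma-u_2]&=t\omega_2-t^{-1}\omega_1,\\
-c\,E(-u_1-u_2)[\gamma+u_1][\gamma+u_2]&=t^{-1}\omega_2-t\omega_1 .
\end{align*}
The result is
$(t\omega_2-t^{-1}\omega_1)_\mu=E(4\mu-2\lambda)\,(t^{-1}\omega_2-t\omega_1)_\mu$,
that is,
\begin{equation}
(\omega_2)_\mu=\frac{[2\mu-\lambda+2\gamma]}{[2\mu-\lambda-2\gamma]}\,(\omega_1)_\mu .
\label{rel2}
\end{equation}
From (\ref{rel1}) and (\ref{rel2}) we obtain
\[
\frac{H_2(\mu+\lambda)}{H_2(\mu)}
=\frac{\{\mu-\gamma\}\,[2\mu+\lambda-2\gamma]}{\{\mu+\gamma\}\,[2\mu+\lambda+2\gamma]} .
\]
Since $U_2(x+\lambda)/U_2(x)=1/(\{x\}[2x+\lambda])$, the function
$U_2(\mu+\gamma)/U_2(\mu-\gamma)$ satisfies the same equation. Both functions
also satisfy its mirror, so their ratio is a constant $C_2$. By (\ref{Sasy}),
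\begin{equation}
H_2(\mu)=C_2\,\e(3\gamma\mu-\gamma Q/2)\,(1+o(1)),\qquad
\re\mu=\lambda/4,\quad\im\mu\to+\infty .
\label{H2asy}
\end{equation}

\noindent$\bullet$ {\it The constant.}
Let $o$ be the order $u_1<u_2<z_1$. The mirror of (\ref{oneword}) gives
\[
H_2=(\kappa'-1)(\tau'\kappa'+\tau'^{-1})\,I(\br{A_2},f'_o),\qquad
\kappa'=\e(\rho\mu).
\]
The integral converges on $\re u_1=-2\gamma$, $\re u_2=\gamma/2$. Fix $\delta$
with $\gamma\ll\delta\ll\rho,\lambda$. Move $u_1$ to $\re u_1=\delta$. In the
residue terms, move $u_2$ to $\re u_2=\delta$. The only poles involved are
\[
u_1=\gamma,\qquad u_2=\gamma,\qquad u_1-u_2=\gamma,\qquad u_1-u_2=-2\gamma .
\]
These lines meet at $(-\gamma,\gamma)$, $(\gamma,0)$, $(\gamma,\gamma)$,
$(2\gamma,\gamma)$ and $(\gamma,3\gamma)$. Hence
\[
H_2(\mu)=\sum_{k=0}^4a_k\,\e(k\gamma\mu)+O\bigl(|\e(\delta\mu)|\bigr)
\]
with constants $a_k$, and $a_3$ comes from the point $(2\gamma,\gamma)$ alone.
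At that point
\[
\br{A_2}=\tau^{-1}[\gamma][2\gamma]^2[3\gamma],\qquad
f'_o=-[\gamma]'([2\gamma]')^2[3\gamma]'.
\]
Using $\tau\tau'=\e(\gamma Q/2)$ and $[x][x]'=-S(x)S(-x)$, we get
\[
a_3=\frac{\e(-\gamma Q/2)\,[\gamma][\gamma]'\,([2\gamma][2\gamma]')^2\,[3\gamma][3\gamma]'}
{S(2\gamma)^2S(-\gamma)^2S(3\gamma)S(-3\gamma)}
=\e(-\gamma Q/2)\,\frac{S(-2\gamma)^2S(\gamma)}{S(-\gamma)} .
\]
Comparison with (\ref{H2asy}) proves (\ref{H2}).

\subsection{General $n\ge2$}

$\bullet$ {\it Dependence on $z$.}
Put $N_2=N(n-1,l-1)$, $N_3=N(n-2,l-2)$ and
$p=p_{2\gamma}^{N_2}\,p_{3\gamma}^{N_3}$. For each $j$,
\begin{equation}
m:=\sum_JJ_j=\frac{lN(n,l)}n=N(n-1,l-1)+2N(n-1,l-2).
\label{m}
\end{equation}
Let $r_k=[k\gamma-z]/[k\gamma+z]$. We have $c_+c_--b^2=r_2$. Use (\ref{Rs})
and the basis $F(01),F(10),s$ of level $2$. It follows that the determinants
of $R(z)$ on the levels $0,\dots,4$ are
\[
1,\quad-r_2,\quad-r_2r_3,\quad-r_2,\quad1 .
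\]
By (\ref{pg2}), on $V_l^{\otimes n}$ we therefore have
\[
\det R_{ij}(z)=(-r_2)^{N_2}r_3^{N_3}=(-1)^{N_3}\,p(z-\lambda)/p(z).
\]
Also $\det D_j=(-1)^{nm}\kappa^m$. By (\ref{qkz}), the quotient
\[
\Delta=\det\Psi\Big/\Bigl(\e\bigl(m\mu\textstyle\sum_jz_j\bigr)
\prod_{i<j}p(z_i-z_j)\Bigr)
\]
is multiplied by $(-1)^{(l-1)m+(n-1)N_3}$ under $z_j\to z_j+\lambda$. Formula
(\ref{m}) gives $m\equiv N_2\pmod 2$. Applied to $(n-1,l-1)$, it gives
$(l-1)N_2\equiv(n-1)N_3\pmod2$. So the sign is $+1$. The same holds for the
shift by $\rho$, and $\Delta$ does not depend on $z$.

\medskip\noindent$\bullet$ {\it The asymptotic zone.}
Work in the region (\ref{region}) with $\re\mu=\lambda/4$, and let all
$\im(z_j-z_{j+1})\to+\infty$. Fix $J$ and keep $u_a-z_j$ fixed for $u_a$ in the
$j$-th block. Put $h_j=1-J_j$ and
\begin{gather*}
\mu_j=\mu+\gamma\Bigl(\sum_{i<j}h_i-\sum_{i>j}h_i\Bigr),\\
\Xi_J=(-1)^{(n-1)l}\,\e\Bigl(\mu\sum_jJ_jz_j\Bigr)
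\prod_{i<j}\e\bigl(\gamma(h_ih_j-1)(z_i-z_j+Q/2)\bigr).
\end{gather*}
Let $\Phi_j$ be the kernel of the $j$-th block. By (\ref{pg}) and (\ref{pg2}),
\[
\Xi_J^{-1}\,\e\Bigl(\mu\sum_au_a\Bigr)\Phi\,\chi_J\chi_J'\ \longrightarrow\
\prod_j\Phi_j\,\e\Bigl(\mu_j\sum_{a\ \text{in block}\ j}(u_a-z_j)\Bigr).
\]
For each order $o$, the ratio $f'_o/\chi'_J$ tends to a constant times the
product of the functions $f'$ of the orders induced on the blocks. Moreover
$|\Xi_J|$ is a constant multiple of $\Theta_J(z)$, so (\ref{dom}) allows
dominated convergence. Hence $\lim\Xi_J^{-1}\Psi_{J,K}$ is obtained by applying
the one-point functionals $I(\br{A_{J_j}},\,\cdot\,)/J_j!$, with parameters
$\mu_j$, to the function $\lim w'_K/\chi'_J$. Here we use that these
functionals depend only on the function to which they are applied.

By (\ref{what}), $w'_K$ is a sum over the distributions of the $u_a$ into
blocks of sizes $K_1,\dots,K_n$. By the mirror of (\ref{wbound}), a term of
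$w'_K/\chi'_J$ tends to zero if some variable of the $j$-th block of $J$ is
put into a block $k<j$. A surviving term therefore has
$\sum jK_j\ge\sum jJ_j$. Equality holds only when $K=J$ and no variable changes
its block, and that term is $\prod_j\br{A_{J_j}(j)}'$. So the limiting matrix
is triangular, with diagonal entries $\prod_jH_{J_j}(\mu_j)$.

For $i<j$ we have
\[
\sum_J(1-h_ih_j)=2N(n-2,l-1)+5N(n-2,l-2)+2N(n-2,l-3)=2N_2+3N_3 .
\]
Also $(n-1)lN(n,l)=n(n-1)m$ is even. By (\ref{pg2}), $\prod_J\Xi_J$ is thus
asymptotic to the denominator of $\Delta$. We conclude that
\[
\Delta=\prod_J\prod_{j=1}^nH_{J_j}(\mu_j).
\]

\noindent$\bullet$ {\it Evaluation of the product.}
There are $nN(n-1,l-2)$ pairs $(J,j)$ with $J_j=2$. So the constants in
(\ref{H1}) and (\ref{H2}) give the first two factors of (\ref{det}). Let
$\Pi_{n,l}(\mu)$ be the remaining product. Put $h=n-l$ and
$Y_r=U_r(\mu+(h+r)\gamma)$. Separating the last point, we get
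\[
\Pi_{n,l}(\mu)=\Bigl(\frac{Y_1}{Y_{-1}}\Bigr)^{N(n-1,l-1)}
\Bigl(\frac{Y_2}{Y_0}\Bigr)^{N(n-1,l-2)}
\prod_{k=0}^2\Pi_{n-1,l-k}\bigl(\mu+(k-1)\gamma\bigr).
\]
We show by induction on $n$, for all $l\in\Z$, that $\Pi_{n,l}$ is the second
line of (\ref{det}). For $n=0$ both equal $1$. By the induction hypothesis the
$k$-th factor above is
\[
\prod_{r\ge2k-1}Y_r^{N(n-1,\,l-r+k-2)}\Big/
\prod_{r\ge1}U_r\bigl(\mu-(h+r)\gamma\bigr)^{N(n-1,\,l-r-k)} .
\]
The two prefactors cancel the terms $r=-1,0$ for $k=0$, and supply the missing
terms $r=1,2$ for $k=2$. For each $r\ge1$ the exponents in the numerator, and
those in the denominator, then add up to $N(n,l-r)$. Theorem \ref{T2} is proved.

\section{Completeness}

We now prove Theorem \ref{T3}.

(i) In the graph of $\Phi f_of'_{\tilde o}$, a cycle sum that does not depend
on $z$ belongs to $k\gamma+Q+\Lambda$ with $|k|\le2l$. If $|T|=k$, then
$\sum_{e\in\partial T}g_e\equiv2k(n-l+k)\gamma$ modulo $L$. By Lemma \ref{MB}
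and the hypotheses, $\Psi$ restricts to a meromorphic function of $z$ at the
given $(\gamma,\mu)$. The hypotheses also make every constant factor in
(\ref{det}) finite and nonzero. So $\Psi$ is invertible, and for any solution
$G$ the entries of $\Psi^{-1}G$ lie in $\mathbb K$.

(ii) The point $(\gamma+\varepsilon,\mu+\varepsilon/2)$ satisfies the
hypotheses of (i) for all but countably many $\varepsilon$. Hence $\Psi$ is
meromorphic in $(z,\varepsilon)$, and its determinant is not identically zero.
Multiply $\Psi$ by a power of $\varepsilon$ so that it has no pole along
$\varepsilon=0$. The coefficient matrices of (\ref{qkz}) remain meromorphic and
invertible at $\varepsilon=0$. So the columns at $\varepsilon=0$ solve the
given equation.

Suppose that these columns are dependent over the field of meromorphic
functions. Take a relation with the fewest terms, normalized so that one
coefficient is $1$. Shifting $z_j$ by $\lambda$, using (\ref{qkz}) and
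subtracting, we see that all its coefficients lie in $\mathbb K$. Replace the
column with coefficient $1$ by the same combination of the
$\varepsilon$-dependent columns, divided by $\varepsilon$. The new matrix still
consists of solutions and has no pole along $\varepsilon=0$. The order of
vanishing of its determinant has dropped by one. After finitely many steps we
reach a matrix that is invertible at $\varepsilon=0$. Its columns there form a
$\mathbb K$-basis of the stated kind.

(iii) We use the standard description of the $q$KZ equation in \cite{C}. By the
Yang--Baxter equation, unitarity and $[R,D\otimes D]=0$, conditions
(\ref{Rsym}) and (\ref{Cyc}) express invariance under an action of
$\mathfrak S_n\ltimes\Z^n$ on meromorphic functions. Equation (\ref{qkz})
expresses invariance under the normal subgroup $\Z^n$. So $\mathfrak S_n$ acts
on the solution space of (\ref{qkz}), semilinearly with respect to its faithful
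action on $\mathbb K$. By Galois descent the space has a basis of invariant
vectors. This completes the proof.

\medskip
Our results describe the whole solution space, but they do not say which
solution at $\lambda=3\gamma$ gives the correlation functions of the massless
Izergin--Korepin model. The identification conjectured in \cite{K} is not
proved here. It would also be interesting to extend (\ref{H2}) and (\ref{det})
to $U_q(A_{2r}^{(2)})$.

\end{document}
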